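# Sharp adaptive Bernstein–von Mises theorems in Gaussian white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in which spaces adaptive posteriors satisfy a nonparametric Bernstein–von Mises theorem. For the empirical and hierarchical Bayes Gaussian procedures studied by Ray, we find the exact range of logarithmic Sobolev spaces, with and without self-similarity. We then construct one prior, independent of the sample size, for which the theorem holds in every level-symmetric Banach space containing the noise, uniformly over all signals. The same posterior contracts at the exact minimax rates over Besov balls in all $L^q$ losses, off the critical line. Under self-similarity it yields credible sets with asymptotically exact coverage whose diameters are optimal in every $L^q$, up to an arbitrarily slowly diverging factor.

## 1 Introduction

A posterior distribution reports its own uncertainty, and a frequentist will ask whether the report is accurate. In regular parametric models the Bernstein–von Mises (BvM) theorem says that it is. For a function observed in white noise, the answer depends on the norm. It is negative in $\ell_2$ [14]. Castillo and Nickl [8, 9] showed that, for suitable priors of fixed regularity, it is positive in the logarithmic Sobolev spaces $H(\delta)$ with $\delta>1/2$, and in the multiscale spaces $\mathcal M_0(w)$ with $w_l/\sqrt l\to\infty$. Outside these ranges the Gaussian limit does not exist. We ask how much of this picture survives when the prior must adapt to unknown smoothness.

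The first answers are due to Ray [20]. For Gaussian priors whose regularity is selected by empirical or hierarchical Bayes, he proved a BvM in $H(\delta)$ for $\delta>2$ and self-similar signals. He left open whether self-similarity is needed. He also proved a BvM in $\mathcal M_0(w)$ for a spike and slab prior that leaves its first $j_0(n)$ levels unthresholded, provided $w_{j_0(n)}/\sqrt{\log n}\to\infty$. That prior has to be matched to the space.

Castillo and Ročková [10] and Castillo and Mismer [7] obtained multiscale results for tree priors, again treating the low levels separately. Agapiou and Castillo [1, Theorem 5] avoided this device with heavy-tailed priors, for weights $w_l=l^{1+\kappa+\varepsilon}$ with $\kappa\ge0$ and $\varepsilon>0$. Those priors and their relatives adapt up to logarithmic factors [1, 2, 3]. Exact adaptive rates were obtained in $L^2$ by Gao and Zhou [15]. Hoffmann, Rousseau and Schmidt-Hieber [18] obtained them in $L^\infty$ and $L^2$ with two different spike and slab priors, each suboptimal in the other loss.

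We first settle the question for Ray's Gaussian procedures (Theorems 3.1 and 3.2). Under self-similarity, or a much weaker tail condition, every $\delta>1/2$ is allowed. Without such a condition the critical exponent is $\delta=1$, apart from one line of signals on which the hierarchical BvM always fails. For empirical Bayes, we find exactly how far the search for the regularity must be restricted to obtain a uniform BvM for a given $\delta>1/2$.

We then show that adaptation need not restrict the choice of space at all (Theorems 3.3 and 3.4). A single prior satisfies the BvM in every $H(\delta)$ and every $\mathcal M_0(w)$ that contains the noise, and in a much larger class of spaces, with no smoothness assumption on the signal. It also attains exact minimax rates in $L^2$ and $L^\infty$ simultaneously. To our knowledge, neither property was known for an adaptive prior. The construction is theoretical, and we do not address posterior sampling.

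Several ingredients come from earlier work. The reduction to tightness and finite-dimensional convergence is from [8, 9]. The penalty $s\log(ed/s)$ is standard in model selection and sparse Bayesian inference [4, 11], and mixing over scales within blocks appears in [15]. Deducing many rates from the fact that a reconstruction is as smooth as the truth is an idea from wavelet shrinkage [13]. Signals with gaps were used to mislead the marginal likelihood in [21].

## 2 Statistical setting

### 2.1 The model and function spaces

We observe
$$Y_k=f_k+n^{-1/2}Z_k,\qquad k\ge1,$$
where the $Z_k$ are independent $N(0,1)$ variables and $f\in\ell_2$. We write $\mathbb P_0,\mathbb E_0$ for probability and expectation under $f=f_0$, and $e_k$ for the unit vectors. Set
$$\|x\|_{H(\delta)}^2=\sum_k\omega_kx_k^2,\quad \omega_k=\frac1{k(\log ek)^{2\delta}},\qquad \mathcal Q(\beta,R)=\{f:\sup_kk^{2\beta+1}f_k^2\le R\}.$$

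Group the indices into *levels* $\Lambda_0=\{1,2\}$ and $\Lambda_l=\{2^l+1,\dots,2^{l+1}\}$ for $l\ge1$, of sizes $d_l$. Let $x_T$ be the restriction of $x$ to $T$, and put $x_{[l]}=x_{\Lambda_l}$. Let $\pi_J$ and $\pi_{>J}$ project onto the levels $l\le J$ and $l>J$. For positive weights $w_l$, the space $\mathcal M_0(w)$ consists of the $x$ with $w_l^{-1}\|x_{[l]}\|_\infty\to0$, normed by the supremum of these numbers.

When discussing $L^q[0,1]$, we regard $x$ as the coefficient sequence of a function in a localized orthonormal wavelet basis. We use only the standard inequality [17, Chapter 4]
$$\|x\|_{L^q}\le C\sum_ld_l^{1/2-1/q}\|x_{[l]}\|_q,\qquad1\le q\le\infty.\tag{2.1}$$
The balls of the Besov space $B^\beta_{r\infty}$ and the Hölder balls are
$$\mathcal B_r(\beta,R)=\{f\in\ell_2:\|f_{[l]}\|_r\le Rd_l^{-(\beta+1/2-1/r)}\ \forall l\},\qquad\mathcal H(\beta,R)=\mathcal B_\infty(\beta,R).$$

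**Definition 1.** A Banach space $S$ of sequences is *level-symmetric* if its coordinate functionals are continuous, the finitely supported sequences form a dense subspace, and its norm is invariant under sign changes and under permutations within levels. It is *admissible* if $Z\in S$ almost surely.

The space $\mathcal M_0(w)$ is level-symmetric, and is admissible exactly when $w_l/\sqrt l\to\infty$. Up to an equivalent norm $H(\delta)$ is level-symmetric, and it is admissible exactly when $\delta>1/2$.

For a level of size $d$, put $h_d(s)=s\log(ed/s)$ and $h_d(0)=0$. This function increases on $[0,d]$, and there $h_d(s)\ge s$. Also $\binom ds\le e^{h_d(s)}$. Define the norms
$$|x|_{(l)}=\max_{\emptyset\ne T\subset\Lambda_l}\frac{\|x_T\|_2}{\sqrt{h_{d_l}(|T|)}},\qquad\|x\|_{\mathcal E}=\sup_l|x|_{(l)}.$$
The second is a white noise counterpart of the Besov–Orlicz norm used by Ciesielski [12] for Brownian paths. If $x^*_{l,j}$ denotes the $j$th largest modulus in level $l$, then
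$$x^*_{l,j}\le\|x\|_{\mathcal E}\sqrt{\log(ed_l/j)}.\tag{2.2}$$

### 2.2 The weak Bernstein–von Mises property

Let $\tilde\Pi_n$ be the posterior law of $U=\sqrt n(f-Y)$, and let $\mathcal N$ be the law of $Z$. The bounded Lipschitz distance $\beta_S$ between two laws on $S$ is the largest difference of their integrals over functions $F$ with $\|F\|_\infty+\mathrm{Lip}(F)\le1$.

**Definition 2** ([8, 20]). The *weak BvM holds in $S$ at $f_0$* if $\mathbb E_0\beta_S(\tilde\Pi_n,\mathcal N)\to0$. It holds *uniformly* over a class if the supremum of this expectation over the class tends to zero.

### 2.3 Self-similarity and a weaker tail condition

The self-similarity condition of [20, 21] requires $f\in\mathcal Q(\beta,R)$ to satisfy $\sum_{N\le k\le\lceil\rho N\rceil}f_k^2\ge\varepsilon RN^{-2\beta}$ for all $N\ge N_0$. For $\bar\beta\ge\beta$ we use instead
$$\mathcal Q_T(\beta,R,\bar\beta,\varepsilon)=\Big\{f\in\mathcal Q(\beta,R):\sum_{k\ge N}f_k^2\ge\varepsilon N^{-2\bar\beta}\text{ for all }N\in\mathbb N\Big\}.$$
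Each self-similar class lies in one of these. The two exponents need not match, so long gaps are permitted.

For confidence sets we use the condition of [16]. The class $\mathcal H_{SS}(\beta,R,\varepsilon)$ consists of the $f\in\mathcal H(\beta,R)$ with $\|\pi_{>j}f\|_{L^\infty}\ge\varepsilon2^{-j\beta}$ for all $j$ beyond a fixed level.

## 3 Bernstein–von Mises results

### 3.1 Gaussian priors with estimated regularity

Let $\Pi_\alpha=\bigotimes_kN(0,k^{-2\alpha-1})$, as in [19, 20, 21]. The *empirical Bayes* posterior is $\Pi_{\hat\alpha_n}(\cdot\mid Y)$, where $\hat\alpha_n$ maximizes
$$\frac12\sum_k\Big(\frac{n^2Y_k^2}{k^{2\alpha+1}+n}-\log(1+nk^{-2\alpha-1})\Big)\tag{3.1}$$
over $[0,a_n]$. As in [20], $a_n\to\infty$ and $a_n=o(\log n)$.

The *hierarchical* prior is $\int_0^\infty\Pi_\alpha\lambda(\alpha)\,d\alpha$ for a probability density $\lambda$. We assume that for each $c>0$ there is $C$ with $\lambda(\alpha)\ge C^{-1}e^{-C\alpha}$ on $[c,\infty)$. This follows from Condition 1 of [20].

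Fix $\beta,R>0$ and $\delta>1/2$, and set
$$a_n^*=(\log n)^{1-1/(2\delta)}.$$

**Theorem 3.1.** *Consider the empirical Bayes posterior.*

1. *The weak BvM in $H(\delta)$ holds uniformly over $\mathcal Q(\beta,R)$ if and only if $a_n=o(a_n^*)$.*
2. *It holds at every $f_0\in\mathcal Q(\beta,R)$ if and only if $\delta\ge1$ or $a_n=o(a_n^*)$.*
3. *For any choice of $a_n$, $\bar\beta\ge\beta$ and $\varepsilon>0$,*
$$\sup_{f_0\in\mathcal Q_T(\beta,R,\bar\beta,\varepsilon)}\mathbb E_0\beta_{H(\delta)}(\tilde\Pi_n,\mathcal N)=O\big((\log n)^{1/2-\delta}\big).\tag{3.2}$$

In particular, $a_n=\log\log n$ gives the uniform BvM for all $\delta>1/2$ at once, without self-similarity.

**Theorem 3.2.** *Consider the hierarchical posterior.*

1. *The weak BvM in $H(\delta)$ holds at every $f_0\in\mathcal Q(\beta,R)\setminus\mathbb Re_1$ if and only if $\delta\ge1$.*
2. *The bound (3.2) holds for every $\delta>1/2$.*
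3. *If $f_0\in\mathbb Re_1$, the BvM fails for the marginal posterior of some fixed coordinate.*

The exception in part 3 includes $f_0=0$. Thus the first assertion of [20, Theorem 3.2], a BvM in $H^{-s}$ uniformly over all of $\mathcal Q(\beta,R)$, requires a restriction on the signal. The assertion there about self-similar signals is unaffected. (We follow the numbering of the arXiv version.)

### 3.2 One prior for all admissible spaces

The prior makes the levels independent. Within a level, it penalizes the cost of describing the orders of magnitude of the coefficients. Dependence between coefficients is to be expected, since coordinatewise rules cannot adapt exactly in $L^2$ [6].

For a level of size $d$, let $\tau=e^{-d}$. For $x\in\mathbb R$ and $u\in[0,1)$ put
$$\varphi(x)=\frac{e^{-|x|}}{\tau+|x|},\qquad\psi(x)=\log(1+|x|/\tau),\qquad\kappa_u(x)=\max\{0,\lfloor\psi(x)-u\rfloor\}.$$
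We call $\kappa_u(x)$ the *class* of $x$. For a vector $x\in\mathbb R^d$, let $m_i$ be the number of its coordinates in class $i$, and set
$$P_u(x)=\sum_{i\ge1}h_d(m_i).$$
Give the level the probability density proportional to
$$\prod_{k=1}^d\varphi(x_k)\int_0^1e^{-AP_u(x)}\,du,\qquad A=100.\tag{3.3}$$
We have not optimized $A$. Let $\Pi^*$ be the product of these laws over the levels. Lemma 5.6 shows that $\Pi^*(\ell_2)=1$. The posterior is the product of the level posteriors, and this defines it for every data sequence $y\in\mathbb R^{\mathbb N}$.

**Theorem 3.3.** *There is a numerical constant $C$ such that, for all $n\ge1$, $M>0$ and $y$,*
$$\Pi^*\big(\sqrt n\|f-y\|_{\mathcal E}>M\mid Y=y\big)\le Ce^{-M^2/4}.\tag{3.4}$$
*For every admissible level-symmetric space $S$,*
$$\sup_{y}\beta_S(\tilde\Pi_n,\mathcal N)\to0.$$
*In particular, the weak BvM holds uniformly over $f_0\in\ell_2$ in every $H(\delta)$ with $\delta>1/2$, and in every $\mathcal M_0(w)$ with $w_l/\sqrt l\to\infty$.*

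Admissibility is necessary for the limit to be defined. The next theorem shows that $\Pi^*$ adapts. For $1\le q,r\le\infty$ and $\beta>\max(0,1/r-1/q)$, set
$$\epsilon_n=\begin{cases}n^{-\beta/(2\beta+1)},&q<(2\beta+1)r,\\[1mm](\log n/n)^{\frac{\beta-1/r+1/q}{2\beta+1-2/r}},&q>(2\beta+1)r\ \text{ or }\ q=\infty.\end{cases}\tag{3.5}$$
These are the classical minimax rates in the dense and sparse zones; see [13] and the account in [2]. We do not treat the critical line $q=(2\beta+1)r<\infty$.

**Theorem 3.4.** *For all such $q,r,\beta$ and every $R>0$, there is $M$ such that*
$$\inf_{f_0\in\mathcal B_r(\beta,R)}\mathbb E_0\Pi^*\big(f\in\mathcal B_r(\beta,M),\ \|f-f_0\|_{L^q}\le M\epsilon_n\mid Y\big)\to1.$$

## 4 Applications to credible sets

Fix $0<\gamma<1$ and an admissible level-symmetric $S$. Let $R_n$ be the $(1-\gamma)$-quantile of $\|U\|_S$ under $\Pi^*(\cdot\mid Y)$, and put
$$C_n=\{f:\|f-Y\|_S\le R_n/\sqrt n\}.$$

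To control the diameter we intersect with a ball of estimated smoothness, following [8, 20]. Take any $v_l\uparrow\infty$ with $2\le v_l\le l+2$. Let $\mathcal E_0(v)$ be the space of $x$ with $|x|_{(l)}/v_l\to0$, normed by the supremum of these numbers. It is level-symmetric, and it is admissible because $\|Z\|_{\mathcal E}<\infty$ almost surely (see (5.8)).

Put $J_n=\lfloor\log_2n\rfloor$ and $\bar v_n=v_{J_n}$. Let $\hat l$ be the largest $l\le J_n$ with $\|Y_{[l]}\|_\infty>3\sqrt{\log n/n}$, or $0$ if there is none. Define
$$2\hat\beta+1=\frac{\log_2(n/\log n)}{\hat l+\log_2\bar v_n},\qquad\tilde C_n=C_n\cap\mathcal H(\hat\beta,\bar v_n).$$

**Proposition 4.1.** *For every admissible level-symmetric $S$,*
$$\sup_{f_0\in\ell_2}|\mathbb P_0(f_0\in C_n)-(1-\gamma)|\to0.$$
*If $S=\mathcal E_0(v)$, then for all $\beta,R,\varepsilon>0$ the following hold uniformly over $\mathcal H_{SS}(\beta,R,\varepsilon)$. The coverage of $\tilde C_n$ tends to $1-\gamma$, its credibility is $1-\gamma+o_{\mathbb P_0}(1)$, and its diameters satisfy*
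$$|\tilde C_n|_{L^q}=O_{\mathbb P_0}\big(\bar v_n^{3/2}n^{-\frac\beta{2\beta+1}}\big)\quad(1\le q<\infty),\qquad|\tilde C_n|_{L^\infty}=O_{\mathbb P_0}\big(\bar v_n^{3/2}(\log n/n)^{\frac\beta{2\beta+1}}\big).$$

The factor $\bar v_n$ may diverge arbitrarily slowly. In [20] the $L^2$ and $L^\infty$ sets come from different priors, and the $L^2$ diameter loses a power of $\log n$.

## 5 Proofs

### 5.1 Proofs for the Gaussian priors (Theorems 3.1 and 3.2)

In this subsection $n$ is large, and constants may depend on $\delta$, $\lambda$ and the parameters of the signal class. Put $p=2\alpha+1$, $p_0=2\beta+1$, $L=\log_2n$, $X=\sqrt nY$, and
$$b_k(p)=\frac{k^p}{k^p+n},\qquad s_k(p)=1-b_k(p),\qquad D(p)=-\sum_k\log b_k(p).$$
The criterion (3.1) is $\ell(p)=\frac12\sum_k(s_kX_k^2+\log b_k)$.

Let $Q_n$ be the point mass at $2\hat\alpha_n+1$ in the empirical Bayes case. In the hierarchical case, let it be the posterior law of $p$, whose density with respect to the hyperprior is proportional to $e^{\ell(p)}$. Write $\rho_n(f_0)=\mathbb E_0\beta_{H(\delta)}(\tilde\Pi_n,\mathcal N)$.

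Given $p$ and $Y$, conjugacy gives
$$U_k=-b_kX_k+\sqrt{s_k}\,\zeta_k,\tag{5.1}$$
with $\zeta\sim\mathcal N$. Couple $U$ with $\zeta$ and use $1-\sqrt{s_k}\le b_k$. This shows that the conditional law of $U$ is within bounded Lipschitz distance $\Delta(p)^{1/2}$ of $\mathcal N$, where
$$\Delta(p)=\sum_k\omega_kb_k(p)^2(X_k^2+1).$$

We bound $\Delta(p)$ by comparing the likelihood at $p$ with that of a rougher prior at each dyadic scale. This does not require $\alpha$ to be near $\beta$.

Choose $K$ so that every interval in $[p_0,L]$ of length at least $1/L$ has hyperprior mass at least $n^{-K}$. In the empirical Bayes case take $K=0$. For $1\le j\le j_1:=\lfloor L/p_0\rfloor-1$, the interval $I_j=[L/(j+1),L/j]$ is of this kind. Define
$$\mathcal G_n=\Big\{p\ge1:\ \ell(p)\ge\min_{I_j}\ell-(K+1)\log n\ \text{ for all }j\le j_1\text{ with }L/j\le p\Big\}.$$
The empirical Bayes maximizer lies in $\mathcal G_n$. In the hierarchical case, restricting the denominator of Bayes' formula to $I_j$ shows that the $j$th condition fails with posterior probability at most $1/n$. In both cases, therefore, $Q_n(\mathcal G_n^c)\le L/n$.

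**Lemma 5.1.** *If $p\in\mathcal G_n$ and $j$ is an integer with $L/p+1\le j\le j_1$, then*
$$\sum_{k\le2^j}X_k^2b_k(p)\log_2k\le C2^jL.$$

*Proof.* Let $p'$ minimize $\ell$ on $I_j$, so that $p_0\le p'<p$. The definition of $\mathcal G_n$ and Lemma 6.1(a) give
$$\sum_kX_k^2\big(s_k(p')-s_k(p)\big)\le D(p')+2(K+1)\log n\le C2^jL/j.$$
All summands are nonnegative, and
$$s_k(p')-s_k(p)=b_k(p)\,s_k(p')\,(1-k^{p'-p}).$$
For $k\le2^j$ we have $k^{p'}\le n$, so $s_k(p')\ge1/2$. Moreover $p-p'\ge p(j-L/p)/j\ge1/j$. Since $1-2^{-x}\ge x/2$ on $[0,1]$, it follows that $1-k^{p'-p}\ge(\log_2k)/(2j)$. ∎

**Lemma 5.2.** *For every $\bar p\ge1$ and $f_0\in\mathcal Q(\beta,R)$,*
$$\rho_n(f_0)\le C(\bar p/a_n^*)^\delta+2\mathbb E_0Q_n(p>\bar p)+2L/n.$$

*Proof.* Let $V_n=\sum_k\omega_k\min(1,k^{p_0}/n)^2X_k^2$. Since $\mathbb E_0X_k^2\le1+Rnk^{-p_0}$, Lemma 6.1(d) gives
$$\mathbb E_0V_n\le(1+R)\sum_k\omega_k\min(1,k^{p_0}/n)\le CL^{1-2\delta}.$$
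The distance $\beta_{H(\delta)}$ is convex in each argument and bounded by $2$. It therefore suffices to prove, for $p\in\mathcal G_n$ and $\nu=L/p$, that
$$\Delta(p)\le C(V_n+L\nu^{-2\delta}).\tag{5.2}$$

Put $N=2^\nu$, so that $b_k(p)\le\min(1,(k/N)^p)$. Lemma 6.1(d) gives $\sum\omega_kb_k^2\le C\nu^{1-2\delta}\le CL\nu^{-2\delta}$. It remains to bound $\sum\omega_kb_k^2X_k^2$. Let $j_0=\lceil\nu\rceil+1$.

Suppose first that $j_0>j_1$. Then $N\ge n^{1/p_0}/8$. Considering $p\le p_0$ and $p>p_0$ separately, we get $b_k(p)\le8^{p_0}\min(1,k^{p_0}/n)$. The sum is thus at most $CV_n$.

Suppose now that $j_0\le j_1$, so that $p>p_0$. The terms with $k=1$ or $k>2^{j_1}\ge n^{1/p_0}/4$ again contribute at most $CV_n$. For $2\le k\le2^{j_0}$, the bound $2^{j_0}\le4N$ gives
$$\frac{\omega_kb_k}{\log_2k}\le C2^{-j_0}(k2^{-j_0})^{2\beta}(\log k)^{-2\delta-1}\le C2^{-j_0}j_0^{-2\delta-1}.$$
For $2^{j-1}<k\le2^j$ with $j_0<j\le j_1$, the same ratio is at most $C2^{-j}j^{-2\delta-1}$. Applying Lemma 5.1 to each of these ranges bounds their total contribution by
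$$CL\sum_{j\ge j_0}j^{-2\delta-1}\le CL\nu^{-2\delta}.$$
This proves (5.2). ∎

*Proof of the positive assertions.* For empirical Bayes with $a_n=o(a_n^*)$, take $\bar p=2a_n+1$ in Lemma 5.2.

Next let $f_0\in\mathcal Q_T(\beta,R,\bar\beta,\varepsilon)$. For a constant $\bar p$, put $N_1=\lceil n^{1/\bar p}\rceil$ and $j=\lceil(2\bar\beta/\beta)\log_2N_1\rceil$. Choose $\bar p$ so large that $j\le j_1$ and $2^jL=o(nN_1^{-2\bar\beta})$. Since $\sum_{k>2^j}f_{0,k}^2\le CN_1^{-4\bar\beta}$ and $X_k^2\ge nf_{0,k}^2/2-Z_k^2$,
$$\sum_{N_1\le k\le2^j}X_k^2\ge\frac\varepsilon4nN_1^{-2\bar\beta}-\sum_{k\le2^j}Z_k^2.$$
If $\mathcal G_n$ contains some $p>\bar p$, then $b_k(p)\ge1/2$ for $k\ge N_1$, and Lemma 5.1 bounds the left side by $C2^jL$. This forces $\sum_{k\le2^j}Z_k^2>2^{j+1}$, an event of probability at most $2^{1-j}$ by Chebyshev's inequality. Hence $\mathbb E_0Q_n(p>\bar p)$ is polynomially small in $n$. Lemma 5.2 now gives (3.2) for both procedures.

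Finally let $\delta\ge1$ and fix $f_0\in\mathcal Q(\beta,R)$. We claim that if $f_{0,m}\ne0$ for some $m\ge2$, then
$$\mathbb E_0Q_n(p>c_m\sqrt L)\to0,\qquad c_m=2/\sqrt{\log_2m}.\tag{5.3}$$
With probability tending to one, $X_m^2\ge nf_{0,m}^2/2$. On this event, every $p>c_m\sqrt L$ satisfies
$$X_m^2b_m(p)\ge\tfrac14f_{0,m}^2\min(n,m^p)\ge\tfrac14f_{0,m}^2\,2^{4\sqrt L/c_m}.$$
If such a $p$ were in $\mathcal G_n$, Lemma 5.1 with $j=\lceil\sqrt L/c_m\rceil+1$ would bound the left side by $CL2^{\sqrt L/c_m}$. This is impossible for large $n$, which proves (5.3).

If $f_0$ has infinite support, then $c_m$ can be made arbitrarily small. Since $a_n^*\ge\sqrt{\log n}$, Lemma 5.2 gives $\rho_n(f_0)\to0$.

If $f_0$ is supported in $\{1,\dots,m\}$, there is a deterministic $\bar p=o(L)$ with $\mathbb E_0Q_n(p>\bar p)\to0$. For empirical Bayes take $\bar p=2a_n+1$. For hierarchical Bayes with $f_0\notin\mathbb Re_1$, use (5.3). The function $\Delta$ is increasing, and
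$$\mathbb E_0\Delta(\bar p)\le\|f_0\|_2^2\,m^{2\bar p}/n+C(L/\bar p)^{1-2\delta}\to0.$$
So again $\rho_n(f_0)\to0$. ∎

For the converses we hide a block of coefficients from the marginal likelihood, although each of them is far above the noise level.

**Lemma 5.3.** *There are constants $\eta>0$ and $N_*$ with the following property. Let $\bar p=\bar p_n\to\infty$ satisfy $N:=n^{1/\bar p}\ge N_*$, and also $\bar p\le2a_n+1$ in the empirical Bayes case. Let $f_0=g+\theta$, possibly depending on $n$, where*

- *$g$ is supported in $[1,N^2]$ and $\sum_{k\ge2}g_k^2k^{\bar p}\le N$;*
- *$\theta$ is supported in $(N^2,N^3]$ and $n\theta_k^2\le\eta\bar p$ for all $k$.*

*Then $\mathbb E_0Q_n(p\le\bar p/2)\to0$. The same holds along subsequences.*

*Proof.* Take $1\le p'\le\bar p/2$ and $p\in[2\bar p/3,\bar p]$, and put $M=n^{1/p'}\ge N^2$. The quantity $p'M=M\log n/\log M$ increases with $M$. Hence
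$$p'M\ge\bar pN^2/2,\qquad M^{2/3}\le3p'M/\log n.\tag{5.4}$$

The sum $\Sigma=\sum_{k\le N^3}s_k(p')$ satisfies $\Sigma\le2M$ and $\bar p\Sigma\le6p'M$. Indeed, if $M\le N^3$, then $p'\ge\bar p/3\ge2$ and Lemma 6.1(a) applies. If $M>N^3$, then $\Sigma\le N^3$ and $p'M\ge\bar pN^3/3$.

The difference $s_k(p')-s_k(p)$ vanishes for $k=1$, and always lies between $0$ and $\min(s_k(p'),k^{\bar p}/n)$. Also
$$X_k^2\le Z_k^2+101nf_{0,k}^2+\tfrac1{100}Z_k^21_{\{k\le N^3\}}.$$
With $\xi$ as in Lemma 6.1, parts (a)–(c) of that lemma now give
$$2\ell(p')-2\ell(p)\le101(N+6\eta p'M)+\frac M{50}+C\xi M^{2/3}-\frac{p'M}{16}+C\bar pN^{3/2}.$$

Take $\eta$ small and $N_*$ large. By (5.4), on the event $\{\xi\le\sqrt{\log n}\}$ and for large $n$, the right side is at most
$$-\frac{p'M}{25}\le-\frac{N^2\log n}{50\log N}\le-2(K+1)\log n,$$
simultaneously for all such $p',p$. This event has probability tending to one. On it, no $p'\le\bar p/2$ is a maximizer. The hierarchical posterior gives such values total mass at most $1/n$, because $[2\bar p/3,\bar p]$ has hyperprior mass at least $n^{-K}$. ∎

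*Proof of the negative assertions.* For empirical Bayes, suppose $a_n\ne o(a_n^*)$. Pass to a subsequence on which $\bar p:=ca_n^*\le2a_n+1$, for a constant $c>0$. For hierarchical Bayes, take $\bar p=a_n^*$. In both cases $N=n^{1/\bar p}\to\infty$ and $N=n^{o(1)}$.

Let $\theta^{(n)}$ equal $\sqrt{\eta\bar p/n}$ on $T=(N^2,N^3]\cap\mathbb N$ and zero elsewhere. Then $\|\theta^{(n)}\|_2\to0$, and $\theta^{(n)}\in\mathcal Q(\beta,R)$ for large $n$. Moreover
$$n\|\theta^{(n)}\|_{H(\delta)}^2\asymp\bar p(\log N)^{1-2\delta}=(\bar p/a_n^*)^{2\delta}\asymp1.$$

Let $f_0=g+\theta^{(n)}$ with $g$ as in Lemma 5.3. For $p>\bar p/2$ we have $b_k(p)\ge1/2$ on $T$, so (5.1) gives
$$\|U_T\|_{H(\delta)}\ge\tfrac12\sqrt n\|\theta^{(n)}\|_{H(\delta)}-\|Z_T\|_{H(\delta)}-\|\zeta_T\|_{H(\delta)}.$$
The last two terms tend to zero in mean square. Use Lemma 5.3 and the test function $x\mapsto\frac12\min(1,\|x_T\|_{H(\delta)})$. Along the subsequence we obtain
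$$\liminf\rho_n(g+\theta^{(n)})\ge2c_*,\tag{5.5}$$
with $c_*>0$ independent of $g$. Taking $g=0$ completes Theorem 3.1(1).

If $\delta<1$, then $\bar p=o(\log N)$. Every fixed finitely supported $g$ then satisfies the hypothesis of Lemma 5.3 for large $n$. Starting from $g^{(0)}=0$ and $n_0=1$, choose increasing $n_i$ and set $g^{(i)}=g^{(i-1)}+\theta^{(n_i)}$. By (5.5) we can arrange that the $\theta^{(n_i)}$ lie in $\mathcal Q(\beta,R)$, have disjoint supports, and satisfy
$$\rho_{n_i}(g^{(i)})\ge c_*,\qquad\sqrt{n_{i-1}}\,\|\theta^{(n_i)}\|_2\le2^{-i}.$$
The signal $f_0=\sum_i\theta^{(n_i)}$ lies in $\mathcal Q(\beta,R)\setminus\mathbb Re_1$. At sample size $n_i$, the laws of $Y$ under $f_0$ and $g^{(i)}$ are within total variation distance $\sqrt{n_i}\|f_0-g^{(i)}\|_2\le2^{-i}$. Hence $\rho_{n_i}(f_0)\ge c_*-2^{1-i}$. This completes Theorems 3.1(2) and 3.2(1).

For Theorem 3.2(3), apply Lemma 5.3 with $g=f_0\in\mathbb Re_1$, $\theta=0$, a fixed integer $N\ge N_*$, and $\bar p=\log n/\log N$. For $k=N^3$ and $p>\bar p/2$ we have $s_k(p)\le n^{-1/2}$. By (5.1), the posterior law of $U_k$ approaches the point mass at $-Z_k$. It therefore stays away from $N(0,1)$. ∎

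### 5.2 Proof of the BvM for $\Pi^*$ (Theorem 3.3)

Fix a level of size $d\ge2$ and write $h=h_d$. We regard $u$ in (3.3) as a latent variable, condition on it, and drop it from the notation.

Let $\mu(dx)=\varphi(x)\,dx$. Since $\varphi\le|\psi'|$, class $0$ has $\mu$-mass at most $4$ and every other class has mass at most $2$. Also $\mu(\mathbb R)\le2(\psi(1)+1)\le4d$. Class $0$ contains $[-\tau,\tau]$ and is contained in $[-7\tau,7\tau]$. Within any other class, moduli differ by a factor of at most $e+1<4$.

The penalty $P$ depends only on the vector of classes. The first lemma bounds the cost of changing some of them.

**Lemma 5.4.** *Let $c,c'\in\{0,1,\dots\}^d$ agree outside a set $T$ of size $t\ge1$. Put $\nu_i=d^{-1}\#\{k:c_k=i\}$. For every integer $i_*\ge0$,*
$$P(c')\le P(c)+5h(t)+\sum_{k\in T}|c_k'-\max(c_k,i_*)|+\sum_{k\in T:\,1\le c_k\le i_*}\log\nu_{c_k}.$$

*Proof.* We have $h(s)=\inf_{\nu>0}(d\nu-s\log\nu)$. Thus any nonnegative sequence $(\nu_i')$ satisfies
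$$P(c')\le d\sum_{i\ge1}\nu_i'+\sum_{k:\,c_k'\ge1}\log(1/\nu'_{c_k'}),$$
and equality holds when $(c',\nu')$ is replaced by $(c,\nu)$. Choose
$$\nu_i'=\nu_i+\frac td\Big(e^{-|i-i_*|}+\sum_{j\ge1}\nu_je^{-|i-j|}\Big).$$
The first sum increases by at most $5t$. In the second sum, the terms with $k\notin T$ do not increase.

If $k\in T$ and $c_k>i_*$, the new term is at most the old term $\log(1/\nu_{c_k})$ plus $\log(d/t)+|c_k'-c_k|$. If $k\in T$ and $c_k\le i_*$, the new term is at most $\log(d/t)+|c_k'-i_*|$, and it replaces the old term, which is present when $c_k\ge1$. These upper bounds are nonnegative, so they also cover $c_k'=0$. Summing them proves the lemma. ∎

**Lemma 5.5.** *There is a numerical constant $C_0$ such that, for all $n\ge1$, $y\in\mathbb R^d$ and nonempty $T$, the level posterior satisfies*
$$\mathbb E^{\Pi^*}\big[\exp(n\|x_T-y_T\|_2^2/4)\mid y\big]\le e^{C_0h(|T|)}.$$

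*Proof.* Put $t=|T|$, $\sigma=n^{-1/2}$ and $z_k=(x_k-y_k)/\sigma$. Condition on $u$ and on $x_{T^c}$. The conditional expectation is $I(1/4)/I(1/2)$, where
$$I(a)=\int_{\mathbb R^T}e^{-AP(x)}\prod_{k\in T}e^{-az_k^2}\varphi(x_k)\,dx_T.$$

For real $x$ write $\bar x=\max(|x|,\sigma)$. Let $i_*=\kappa(\sigma)\le d+1$, so that $\kappa(\bar x)=\max(\kappa(x),i_*)$. Bounding the derivatives of $\psi$ and $\log\varphi$ on $[\sigma,\infty)$ gives
$$|\kappa(\bar x)-\kappa(\bar x')|\le1+|x-x'|/\sigma,\qquad\varphi(\bar x)\le e^{2|x-x'|/\sigma}\varphi(\bar x').\tag{5.6}$$

*The denominator.* Let $B=\prod_{k\in T}\{x':|x'-y_k|\le2\sigma,\ |x'|\ge\sigma\}$. Each factor has length at least $2\sigma$. Let $P^*$ be the largest penalty when $x_T$ ranges over $B$. By (5.6),
$$I(1/2)\ge e^{-AP^*}\prod_{k\in T}2e^{-6}\sigma\varphi(\bar y_k).$$

*The numerator.* Apply Lemma 5.4 with $c$ the classes of an arbitrary $x$, and $c'$ the classes of a point attaining $P^*$. By (5.6), $|c_k'-\max(c_k,i_*)|\le3+|z_k|$ on $T$. Since $A\ge1$ and $\nu_i\le1$, we obtain
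$$e^{-AP(x)}\le e^{-AP^*+8Ah(t)}\prod_{k\in T}e^{A|z_k|}\chi(x_k).\tag{5.7}$$
Here $\chi$ equals $\nu_i$ on class $i$ for $1\le i\le i_*$, and equals $1$ elsewhere.

The $\nu_i$ depend on $x$. Partition $\mathbb R^T$ according to how many coordinates lie in each of the classes $1,\dots,i_*$. There are at most $\binom{t+i_*}t\le(3ed/t)^t\le e^{3h(t)}$ pieces. On each piece, $\nu_1,\dots,\nu_{i_*}$ are constants with sum at most one. Fix these constants, insert (5.7), and enlarge the domain of integration to $\mathbb R^T$. The integral then factorizes.

For such a fixed $\chi$,
$$\int_{|x|<\sigma}\chi\varphi\le12e\,\sigma\varphi(\sigma).$$
Indeed, if $\sigma\le\tau$, the integral is at most $2\sigma/\tau$ and $\varphi(\sigma)\ge1/(2e\tau)$. If $\sigma>\tau$, it is at most $4+2\sum_{1\le i\le i_*}\nu_i\le6$, and $\sigma\varphi(\sigma)\ge1/(2e)$.

On $|x|\ge\sigma$ we have $\chi(x)\varphi(x)\le\varphi(\bar x)$. With $z=(x-y_k)/\sigma$, (5.6) therefore bounds the $k$th factor by
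$$\varphi(\bar y_k)\int e^{-z^2/4+(A+2)|z|}\,\frac{\chi(x)\varphi(x)}{\varphi(\bar x)}\,dx\le C\sigma\varphi(\bar y_k).$$
Hence $I(1/4)/I(1/2)\le C^te^{(8A+3)h(t)}$, whatever the conditioning. Since $t\le h(t)$, the lemma follows. ∎

*Proof of Theorem 3.3.* Let $M\ge M_0:=2\sqrt{C_0+3}$ and $J\ge-1$, with $\pi_{>-1}$ the identity. Lemma 5.5, Markov's inequality and a union bound give
$$\Pi^*(\|\pi_{>J}U\|_{\mathcal E}>M\mid y)\le\sum_{l>J}\sum_{t=1}^{d_l}e^{(C_0+1-M^2/4)h_{d_l}(t)}\le C2^{-J}e^{-M^2/4},\tag{5.8}$$
where we used $h_d(t)\ge\log(ed)$. This proves (3.4), after enlarging $C$ to cover $M<M_0$. The same bounds hold for $Z$, because $\mathbb Ee^{\|Z_T\|_2^2/4}=2^{|T|/2}$ and we may assume $C_0\ge1$.

Next fix a level. The function $W(x)=\int_0^1e^{-AP_u(x)}du$ takes values in $[(ed)^{-Ad},1]$. The set of $u$ for which $\kappa_u(x_k)\ne\kappa_u(x_k')$ has measure at most $|\psi(x_k)-\psi(x_k')|$. Hence $|W(x)-W(x')|\le\|x-x'\|_1/\tau$, and $\log W$ is globally Lipschitz. So is $\log\varphi$.

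For fixed $J$, the posterior density of $\pi_JU$ is therefore proportional to
$$\exp\{-\|z\|_2^2/2+r_{n,y}(z)\},\qquad|r_{n,y}(z)|\le C_J\|z\|_1/\sqrt n,$$
with $C_J$ independent of $y$. By dominated convergence, its total variation distance from the law of $\pi_JZ$ tends to zero uniformly in $y$.

By the triangle inequality, Lemma 6.2 and (3.4),
$$\beta_S(\tilde\Pi_n,\mathcal N)\le o(1)+\mathbb E^{\Pi^*}[\|\pi_{>J}U\|_S\mid y]+\mathbb E\|\pi_{>J}Z\|_S\le o(1)+C\,\mathbb E\|\pi_{>J}Z\|_S,$$
uniformly in $y$. Let $n\to\infty$ and then $J\to\infty$. ∎

### 5.3 Proof of the contraction rates (Theorem 3.4)

The next lemma says that posterior draws are as smooth as the truth.

**Lemma 5.6.** *If $ne^{-2d_l}\le1$, then for every $f_0\in\ell_2$ and $1\le r\le\infty$,*
$$\mathbb E_0\Pi^*\big(\|f_{[l]}\|_r>32\|f_{0,[l]}\|_r+7d_le^{-d_l}\mid Y\big)\le d_l^{-1/4}.$$
*Moreover $\Pi^*(\ell_2)=1$.*

*Proof.* Write $x=f_{[l]}$ and $d=d_l$. For $T\subset\Lambda_l$ of size $t\ge1$, let $E_T$ be the event that both of the following hold:

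- all $x_k$ with $k\in T$ lie in one class $i\ge1$, and $m_i\le2t$;
- $|x_k|\ge4|f_{0,k}|$ for all $k\in T$.

Condition on $u$ and $x_{T^c}$, and let $P^0$ be the penalty when all coordinates in $T$ are in class $0$. On $E_T$, with $s=m_i$,
$$P(x)-P^0=h(s)-h(s-t)\ge h(s)-h(s/2)\ge\frac{1-\log2}2h(s)\ge\frac{h(t)}7.$$
On the same event, each likelihood factor with $k\in T$ satisfies
$$e^{nx_kY_k-nx_k^2/2}\le e^{\sqrt nx_kZ_k-nx_k^2/4}\le e^{Z_k^2}.$$
The $\mu^{\otimes T}$-measure of the event is at most $\sum_{i\ge1}\mu(\text{class }i)^t\le2^{t-1}\cdot4d$.

Restrict the denominator of Bayes' formula to $[-\tau,\tau]^T$, where the penalty is $P^0$. By symmetry of $\mu$ and $\cosh\ge1$, each coordinate contributes at least
$$e^{-n\tau^2/2}\mu[-\tau,\tau]\ge e^{-1/2-\tau}\,2\log2\ge1/2.$$
Consequently
$$\Pi^*(E_T\mid Y)\le2d\,4^t\exp\{-Ah(t)/7+\|Z_T\|_2^2\}.$$

A probability is at most its fourth root, so $\mathbb E_0\Pi^*(E_T\mid Y)\le(2d)^{1/4}2^te^{-Ah(t)/28}$. Since $A/28\ge7/2$, the sum over all $T$ is at most
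$$(2d)^{1/4}\sum_{t=1}^de^{-3h(t)/2}\le(2d)^{1/4}d(ed)^{-3/2}\le d^{-1/4}.$$

Suppose that no $E_T$ occurs, and let $F$ be the set of coordinates in an occupied class $i\ge1$. More than half of the $k\in F$ then satisfy $|f_{0,k}|>|x_k|/4\ge\|x_F\|_\infty/16$. Thus $\|x_F\|_r\le32\|f_{0,F}\|_r$. The sets $F$ are disjoint, and class $0$ contributes at most $7d\tau$ to the norm. This proves the first claim.

The same computation applies to the prior, with likelihood equal to one and $f_0=0$. By the Borel–Cantelli lemma, $\Pi^*$-almost surely $\|f_{[l]}\|_2\le7d_le^{-d_l}$ for all large $l$. ∎

*Proof of Theorem 3.4.* Let $l_n$ be the least $l$ with $2^l\ge\log n$. Apply (5.8) to $U$ and to $Z$, noting that $\sqrt n(f-f_0)=U+Z$. Apply Lemma 5.6 to all levels $l>l_n$. With expected posterior probability tending to one, uniformly over $f_0\in\mathcal B_r(\beta,R)$,
$$\|f-f_0\|_{\mathcal E}\le\frac{\log n}{\sqrt n},\qquad\|\pi_{>l_n}(f-f_0)\|_{\mathcal E}\le\frac{2M_0}{\sqrt n},\qquad\pi_{>l_n}(f-f_0)\in\mathcal B_r(\beta,C).$$
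The last two properties and Lemma 6.3 give $\|\pi_{>l_n}(f-f_0)\|_{L^q}\le C\epsilon_n$.

There are $O(\log n)$ remaining coordinates. By the first property, their contribution to the $L^q$ and Besov norms of $f-f_0$ is at most $n^{-1/2}$ times a power of $\log n$. This is $o(\epsilon_n)$ by the last assertion of Lemma 6.3. ∎

### 5.4 Credible sets

*Proof of Proposition 4.1.* Let $F(t)=\mathbb P(\|Z\|_S\le t)$. A centred Gaussian measure on a separable Banach space is log-concave and charges every ball about zero [5]. Hence $\log F$ is finite and concave on $(0,\infty)$. Also $F(0)=0$, $F<1$ and $F(t)\to1$ as $t\to\infty$. So $F$ is continuous and strictly increasing on $[0,\infty)$.

Theorem 3.3 now implies that $R_n\to F^{-1}(1-\gamma)$ and $\Pi^*(C_n\mid Y)\to1-\gamma$, uniformly in the data. Since $f_0\in C_n$ exactly when $\|Z\|_S\le R_n$, the first assertion follows.

Let $f_0\in\mathcal H_{SS}(\beta,R,\varepsilon)$. For a large constant $b$, the levels above $j+b$ contribute at most $\varepsilon2^{-j\beta}/2$ to the right side of (2.1) with $q=\infty$. So for every large $j$, some level $l\in(j,j+b]$ has $\|f_{0,[l]}\|_\infty\ge c2^{-j(\beta+1/2)}$.

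Work on the event $\{\max_{k\le2n}|Z_k|\le2\sqrt{\log n}\}$, whose probability tends to one. The lower bound just obtained and the Hölder upper bound give $2^{\hat l}\asymp(n/\log n)^{1/(2\beta+1)}$. Since $\bar v_n\to\infty$ and $\bar v_n=O(\log n)$, for large $n$ we get
$$\beta/2\le\hat\beta\le\beta,\qquad n^{1/(2\hat\beta+1)-1/(2\beta+1)}\le C\bar v_n.\tag{5.9}$$
Thus $\mathcal H(\hat\beta,\bar v_n)$ eventually contains $\mathcal H(\beta,M)$ for any fixed $M$. The intersection therefore changes the coverage by $o(1)$. By Theorem 3.4 it changes the credibility by $o_{\mathbb P_0}(1)$.

Let $x$ be a difference of two elements of $\tilde C_n$. Then $\|\pi_{J_n}x\|_{\mathcal E}\le C\bar v_n/\sqrt n$ and $x\in\mathcal H(\hat\beta,2\bar v_n)$. Write $\epsilon_n(\cdot)$ for (3.5) with $r=\infty$, as a function of the smoothness. Lemma 6.3 applied to $\pi_{J_n}x$, together with (2.1) and (5.9), gives
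$$\|x\|_{L^q}\le C\bar v_n\big(\epsilon_n(\hat\beta)+n^{-\hat\beta}\big)\le C\bar v_n^{3/2}\epsilon_n(\beta).\qquad∎$$

## 6 Technical facts

### 6.1 Sums arising from the Gaussian priors

**Lemma 6.1.** *Let $p\ge1$ and $M=n^{1/p}>1$. Let $\xi=\sup_mm^{-2/3}|\sum_{k\le m}(Z_k^2-1)|$, which is almost surely finite by the law of the iterated logarithm.*

*(a) If $p>1$, then $D(p)\le M(\log2+p+\frac1{p-1})$. If $p\ge2$, then $\sum_ks_k(p)\le2M$.*

*(b) If $M\ge8$, then $\sum_k(-\log b_k(p)-s_k(p))\ge pM/16$.*

*(c) For every $m\le\infty$, $|\sum_{k\le m}(Z_k^2-1)s_k(p)|\le C\xi M^{2/3}$.*

*(d) $\sum_k\omega_k\min(1,k/M)\le C_\delta(\log M)^{1-2\delta}$.*

*Proof.* (a) The two sums are at most $M\int_0^\infty\log(1+x^{-p})\,dx$ and $M\int_0^\infty\min(1,x^{-p})\,dx$. Split the integrals at $1$.

(b) All terms are nonnegative. Those with $k\le M/8$ are at least $p\log8-1\ge p$, and there are at least $M/16$ of them.

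(c) The sequence $t_k=s_k1_{\{k\le m\}}$ decreases, and $t_k\le\min(1,M/k)$. Summation by parts bounds the left side by
$$\xi\sum_kk^{2/3}(t_k-t_{k+1})\le\xi\sum_kk^{-1/3}t_k\le C\xi M^{2/3}.$$

(d) The terms with $k\le\sqrt M$ contribute at most $M^{-1/2}\sum_k\omega_k$. The others contribute at most $\sum_{k>\sqrt M}\omega_k$. Both bounds are $O((\log eM)^{1-2\delta})$. ∎

### 6.2 Embedding and interpolation

**Lemma 6.2.** *Let $S$ be admissible and level-symmetric. Then $\mathbb E\|\pi_{>J}Z\|_S\to0$. Every $x$ with $\|x\|_{\mathcal E}<\infty$ belongs to $S$, and*
$$\|\pi_{>J}x\|_S\le C\|x\|_{\mathcal E}\,\mathbb E\|\pi_{>J}Z\|_S$$
*for a numerical constant $C$.*

*Proof.* By sign invariance and convexity, the norm of a finitely supported sequence is monotone in the moduli of its coordinates. By density, $\pi_J$ and $\pi_{>J}$ are contractions, and $\pi_Jx\to x$ for $x\in S$. Fernique's theorem [5] gives $\mathbb E\|Z\|_S<\infty$. The first claim follows by dominated convergence.

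Next we show that
$$\mathbb EZ^*_{l,j}\ge c\sqrt{\log(ed_l/j)},\qquad j\le d_l/2.\tag{6.1}$$
Choose $2j-1$ disjoint groups in the level, each of size $\lfloor d_l/(2j-1)\rfloor\ge\max(1,d_l/(4j))$. The median of the largest $|Z_k|$ in a group is at least $2c\sqrt{\log(ed_l/j)}$ for a numerical $c>0$. With probability $1/2$, at least $j$ groups exceed this median. This gives (6.1).

Let $z$ be the sequence whose $l$th level is $(\mathbb EZ^*_{l,j})_j$, and let $\pi=\pi_{J'}-\pi_J$ with $J'>J$. Jensen's inequality and level symmetry give
$$\|\pi z\|_S\le\mathbb E\|\pi Z\|_S\le\mathbb E\|\pi_{>J}Z\|_S.$$
Suppose $\|x\|_{\mathcal E}\le1$, and write $x$ as a sum of two sequences, each supported on one half of every level. By (2.2) and (6.1), each is dominated in modulus by $z/c$ after permuting within levels. Hence $\|\pi x\|_S\le(2/c)\mathbb E\|\pi_{>J}Z\|_S$. It follows that $(\pi_Jx)_J$ is Cauchy in $S$, and its limit is $x$ by continuity of the coordinates. Let $J'\to\infty$. ∎

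**Lemma 6.3.** *Let $q,r,\beta$ be as in (3.5). If $\|x\|_{\mathcal E}\le n^{-1/2}$ and $x\in\mathcal B_r(\beta,1)$, then $\|x\|_{L^q}\le C\epsilon_n$. For $r=\infty$, the constant is locally uniform in $\beta>0$. Moreover $\epsilon_n\ge n^{-1/2+c}$ for some $c>0$ and all large $n$.*

*Proof.* In a level of size $d=d_l$, put $z=\sqrt nx_{[l]}$ and $t_l=d^{-1/q}\|z\|_q$. By (2.1), we must bound $n^{-1/2}\sum_ld_l^{1/2}t_l$. The Besov constraint and (2.2) give
$$d^{-1/r}\|z\|_r\le\eta_l:=\sqrt n\,d^{-\beta-1/2},\qquad\|z\|_\infty\le\sqrt{\log(ed)},\qquad\frac1d\sum_ke^{z_k^2/2}\le2\sqrt e.$$

*The case $q<(2\beta+1)r$.* The third bound gives $t_l\le C_q$. So the levels with $\eta_l>1$ contribute $O(n^{-\beta/(2\beta+1)})$.

Consider a level with $\eta_l\le1$. If $q\le r$, then $t_l\le\eta_l$. If $q>r$, splitting the coordinates at height $a$ gives
$$t_l^q\le a^{q-r}\eta_l^r+C_qe^{-a^2/4},$$
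and we take $a^2=4r\log(e/\eta_l)$. In either case,
$$t_l\le C\eta_l^{\min(1,r/q)}\sqrt{\log(e/\eta_l)}.$$
Since $(\beta+1/2)\min(1,r/q)>1/2$, these levels also contribute $O(n^{-\beta/(2\beta+1)})$. The last assertion is clear in this case.

*The case $q>(2\beta+1)r$ or $q=\infty$.* Here $q\ge r$ and $q>2$. For finite $q$, the latter follows from $q-r>2\beta r>2(q-r)/q$. In particular $2\beta+1-2/r>0$, and the exponent in (3.5) is less than $1/2$. This gives the last assertion.

Choose $2^J\asymp(n/\log n)^{1/(2\beta+1-2/r)}$. Since $\|z\|_q\le\|z\|_r$, the levels above $J$ contribute at most
$$\sum_{l>J}d_l^{-(\beta-1/r+1/q)}\le C\epsilon_n.$$
For $l\le J$, interpolation gives $t_l\le C\eta_l^{r/q}(\log n)^{(1-r/q)/2}$, where $r/q$ is read as $0$ if $q=\infty$. The resulting bounds on $n^{-1/2}d_l^{1/2}t_l$ grow geometrically in $l$, because $(\beta+1/2)r/q<1/2$. The bound at $l=J$ is of order $\sqrt{\log n/n}\;2^{J(1/2-1/q)}\asymp\epsilon_n$. ∎
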